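\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}_{+}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{C_c^{\infty}(M)}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Random Walks and Return from Infinity]{Sharp Conditions for Convergence to Brownian Motion on Sub-Riemannian Manifolds}
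\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper asks which global assumptions are needed for the random walk of Gordina and Laetsch to converge to horizontal Brownian motion. We prove convergence of the semigroups on any sub-Riemannian manifold, complete or not, whose sub-Laplacian allows no return from infinity. Brownian motion is allowed to explode. On complete contact manifolds, and more generally for non-degenerate distributions, this condition is necessary and sufficient for convergence to hold under all small changes of the volume, or of the conformal factor. When the walk preserves a Liouville measure, as on every Riemannian manifold, it converges with no condition at infinity, and we identify the limit. In general some condition is unavoidable: the Heisenberg group has a vertical bundle for which the sub-Laplacian is symmetric and Feller, and yet the walk has no limit.
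\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper identifies global conditions under which the piecewise Hamiltonian random walk of M.~Gordina and T.~Laetsch \cite{GL} converges to horizontal Brownian motion on a sub-Riemannian manifold $M$. The walk follows normal geodesics and picks a new horizontal direction at exponential times. Its transition operators $T^\eps_t$ and the sub-Laplacian $\cL$ both depend on a choice of vertical bundle. The main result of \cite{GL}, Theorem 4.9, is that
\begin{equation}\label{e.main}
\lim_{\eps\to0}T^{\eps}_{t/\eps^2}f=e^{t\cL}f
\end{equation}
in the sup norm, provided that $M$ is complete and the resolvent of $\cL$ preserves $\Cc$. The resolvent of a nonzero function $f\geqslant0$ is everywhere positive, so the second assumption, read literally, holds only when $M$ is compact.

In the Riemannian case such limit theorems go back to J{\o}rgensen \cite{Jorgensen} and to Pinsky \cite{Pinsky}, whose theorem gives \eqref{e.main} on complete manifolds for which the heat semigroup is \emph{Feller}, that is, preserves $C_0(M)$. In the sub-Riemannian case the closest work is by Boscain, Neel and Rizzi \cite{BNR}, continued in \cite{ABNR}. They prove convergence in path space for walks with steps of fixed duration, on complete manifolds where the limiting diffusion does not explode. Retraction-based walks on compact manifolds are treated in \cite{HNSSW}. Rey \cite{Rey} obtains rates in total variation for hypoelliptic chains in $\R^d$, under growth conditions which also exclude explosion.

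Explosion is where local arguments stop. On a complete manifold the walk lives forever, so it is still moving after the Brownian motion that it approximates has died. The identity \eqref{e.main} asserts that it does not come back. One would like this to be true with no assumption, or at least under Pinsky's. We show that both statements are false, and we find what replaces them.

Our condition, \emph{no return from infinity}, is a uniqueness property of the forward equation. By Theorem \ref{t.suff} it implies \eqref{e.main} locally uniformly on any sub-Riemannian manifold, and uniformly if $\cL$ is Feller. It holds in the absence of explosion, and also whenever the resolvent $G_\lambda$ satisfies $G_\lambda f=o(G_\lambda1)$ at infinity for $f\in\Cc$. Theorem \ref{t.iff} shows that the condition is exact. On complete contact manifolds, and for all non-degenerate distributions, it is equivalent to convergence of the walk under all sufficiently small changes of the volume, or of the conformal factor. As a consequence, the limit in \eqref{e.main} can fail to exist for a symmetric Feller sub-Laplacian on the Heisenberg group, and also for the canonical walk on a complete contact manifold (Corollary \ref{c.counter}).

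This failure does not occur in Riemannian geometry. If the walk preserves a Liouville measure, then it converges without completeness, non-explosion or the Feller property (Theorem \ref{t.liouville}). Outside this class we do not decide what happens for each individual structure with return from infinity; the equivalence in Theorem \ref{t.iff} concerns convergence which is stable under perturbation.

Several ideas come from elsewhere. For manifolds with one end, our condition is the analogue of Reuter's uniqueness criterion for Markov chains \cite{Reuter}; for subprobability solutions of forward equations on domains see \cite{MS}. The oscillating functions of Section \ref{s.imitate} are inspired by Alberti's Lusin theorem for gradients \cite{Alberti}. Section \ref{s.liouvilleproof} uses the energy method for diffusion limits \cite{BSS} and a discrete integration by parts in the spirit of \cite{BR,Rey}.

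\section{Background and Notation}

\subsection{Sub-Riemannian basics}
Let $M$ be a connected smooth manifold of dimension $d$, and let $\cH\subset TM$ be a bracket generating sub-bundle of rank $m$ with a smooth inner product $\langle\cdot,\cdot\rangle$. Distance and completeness refer to the Carnot--Carath\'eodory metric. Completeness is assumed only where stated; it implies that closed balls are compact. We write $\nabla f$ for the horizontal gradient, and $\|f\|$ for the sup norm. Vector fields are regarded as first order operators, and the constant $c$ may change from line to line.

\begin{df}
A \emph{structure} on $M$ is a triple $\fS=(\cH,\langle\cdot,\cdot\rangle,\cV)$, where the \emph{vertical bundle} $\cV$ is a smooth complement of $\cH$ in $TM$. For $v\in\cH_x$, we let $g(v)\in T_x^*M$ be the covector equal to $\langle v,\cdot\rangle$ on $\cH_x$ and to zero on $\cV_x$.
\end{df}

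The compatible Riemannian metric in \cite{GL} enters only through $\cV=\cH^\perp$, and every vertical bundle arises in this way.

Let $X_1,\dots,X_m$ be a local orthonormal frame of $\cH$ and put $h_i(q,p)=p(X_i(q))$. The Hamiltonian is $H=\frac12\sum h_i^2$, and along its flow
\begin{equation}\label{e.ham}
\dot q=\sum_ih_iX_i,\qquad \dot h_j=\sum_ih_i\,p([X_i,X_j]).
\end{equation}
Let $\gamma_v(s)$, $0\leqslant s<\tau(v)$, be the projection to $M$ of the maximal trajectory starting at $g(v)$. The $h_i$ are bounded along it, so $|\dot p|\leqslant c|p|$ over compact subsets of $M$. Hence if $\tau(v)<\infty$, then $\gamma_v(s)$ tends to the point $\infty$ of the one-point compactification as $s\uparrow\tau(v)$. We set $\gamma_v(s)=\infty$ for $s\geqslant\tau(v)$, and give all functions the value $0$ at $\infty$.

Let $\U_x$ be the uniform probability measure on the unit sphere of $\cH_x$. The sub-Laplacian of $\fS$ is $\cL f(x)=\int(f\circ\gamma_v)''(0)\,\U_x(dv)$. By \eqref{e.ham}, as in \cite{BNR},
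\begin{equation}\label{e.L}
m\cL=\sum_iX_i^2+\sum_{i,j}g(X_i)([X_i,X_j])\,X_j .
\end{equation}
We let $\cL^*$ act on measures by duality with $\Cc$. We will often use the chain rule
\begin{equation}\label{e.chain}
(\lambda-\cL)\Theta(F)=\lambda\big(\Theta(F)-F\Theta'(F)\big)+\Theta'(F)(\lambda-\cL)F-\tfrac1m\Theta''(F)|\nabla F|^2 .
\end{equation}

\subsection{Horizontal Brownian motion}
Let $B_t$ be the diffusion generated by $\cL$, sent to $\infty$ at its explosion time $\zeta$. We write
\[
e^{t\cL}f(x)=\E_xf(B_t),\qquad G_\lambda f(x)=\int f(y)\,G_\lambda(x,dy)=\int_0^\infty e^{-\lambda t}e^{t\cL}f(x)\,dt
\]
for $\lambda>0$. The following facts are standard consequences of H\"ormander's theorem \cite{Hormander}, Bony's maximum principle \cite{Bony} and It\^o's formula.
\begin{enumerate}
\item[(B1)] If $V\geqslant0$ and $f$ are smooth and $f$ is bounded, then the function $F(x)=\E_x\int_0^\zeta\exp(-\lambda t-\int_0^tV(B_s)ds)f(B_t)\,dt$ is smooth and solves $(\lambda+V-\cL)F=f$. For $f\in\Cc$, $e^{t\cL}f(x)$ is jointly continuous.
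\item[(B2)] A measure solving $(\lambda-\cL^*)\rho=0$ on an open set has a smooth density there. The density of $G_\lambda(x,\cdot)$ is positive on $M\setminus\{x\}$.
\item[(B3)] If $\chi$ is smooth, $\chi\geqslant0$ outside a compact set, and $(\lambda-\cL)\chi\geqslant f$ with $f$ bounded, then $\chi\geqslant G_\lambda f$.
\end{enumerate}
We call $\cL$ \emph{Feller} if $e^{t\cL}$ preserves $C_0(M)$; the semigroup is then strongly continuous there. Fix a nonzero $\varphi\geqslant0$ in $\Cc$. Every $f\in\Cc$ satisfies $|f|\leqslant cG_\lambda\varphi$, and hence $|e^{t\cL}f|\leqslant ce^{\lambda t}G_\lambda\varphi$. Thus $\cL$ is Feller if and only if $G_\lambda\varphi\in C_0(M)$.

\begin{lem}\label{l.compact}
Suppose that two sub-Laplacians $\cL,\cL'$ agree outside a compact set. Then $G_\lambda(\Cc)=G'_\lambda(\Cc)$. In particular, if one of them is Feller, so is the other.
\end{lem}

\begin{proof}
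Let $F=G'_\lambda f$ with $f\in\Cc$. Then $f_1=(\lambda-\cL)F\in\Cc$. Choose a compact set $C$ which contains $\supp f$ and outside which $\cL=\cL'$. We have $|F|\leqslant cG_\lambda\varphi$ on $C$, and therefore on $M$, by the strong Markov property at the hitting time of $C$. If $\tau_n$ are the exit times from an exhaustion of $M$, it follows that
\[
\E_x\big[e^{-\lambda\tau_n}|F(B_{\tau_n})|\big]\leqslant c\,\E_x\int_{\tau_n}^\zeta e^{-\lambda t}\varphi(B_t)\,dt\longrightarrow0 .
\]
It\^o's formula now gives $F=G_\lambda f_1$. The reverse inclusion is symmetric.
\end{proof}

\subsection{Changing the vertical bundle}\label{s.perturb}

\begin{df}
The distribution $\cH$ is \emph{non-degenerate} if the bilinear map $\cH_x\times\cH_x\to T_xM/\cH_x$ induced by the Lie bracket has trivial kernel for every $x$.
\end{df}

Contact and fat distributions are non-degenerate, as are those of the free Carnot groups of step at least two. Changing $\cV$ amounts to replacing $g$ by $g+\ell$, where $\ell$ is any bundle map from $\cH$ to the annihilator of $\cH$. By \eqref{e.L}, this adds the vector field $\frac1m\sum\ell(X_i)([X_i,X_j])X_j$ to $\cL$. A horizontal vector orthogonal to all such fields lies in the kernel of the bracket. So for non-degenerate $\cH$ this linear function of $\ell$ maps onto $\cH$, and we fix a smooth fiberwise linear right inverse. It assigns to every horizontal vector field $b$ a vertical bundle $\cV_b$ such that
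\[
\fS^b:=(\cH,\langle\cdot,\cdot\rangle,\cV_b)\quad\text{has sub-Laplacian}\quad\cL+b .
\]

\begin{df}
Let $\cH$ be non-degenerate and fix $\sigma\in\{0,1\}$. For $u\in C^\infty(M)$ put
\[
\fS_u:=(\cH,\,e^{\sigma u}\langle\cdot,\cdot\rangle,\,\cV_{\nabla u/m}).
\]
\end{df}

Inserting the frame $e^{-\sigma u/2}X_i$ in \eqref{e.L}, we find that the sub-Laplacian of $\fS_u$ is
\begin{equation}\label{e.Lu}
\cL_u=e^{-\sigma u}\Big(\cL+\frac\kappa m\nabla u\Big),\qquad\kappa=1+\sigma\,\frac{m-2}2 .
\end{equation}
If $\cL$ is symmetric for a smooth measure $\mu$, then $\cL_u$ is symmetric for $\mu_u:=e^{(\kappa+\sigma)u}\mu$. Thus $\sigma=0$ keeps the metric and changes the volume, while $\sigma=1$ is a conformal change.

\begin{example}[Contact manifolds]\label{ex.reeb}
Let $\cH=\ker\omega$ be contact, with $\omega$ normalized so that $d\omega|_\cH$ has unit norm. The \emph{canonical} structure is the one in which $\cV$ is spanned by the Reeb field $Z$. In this case $m\cL=\dv\nabla$ for Popp's volume \cite{BNR}. For the metric $e^u\langle\cdot,\cdot\rangle$ the normalized form is $e^u\omega$. Its Reeb field is proportional to $Z+Y$, where $Y$ is horizontal and $d\omega(Y,\cdot)=du$ on $\cH$. This corresponds to $\ell(v)=-\langle v,Y\rangle\omega$, which adds the drift $\nabla u/m$. The right inverse above is unique in corank one. Hence, for $\sigma=1$, if $\fS$ is canonical then so is $\fS_u$.
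\end{example}

\section{Return from infinity and the Heisenberg group}

In this section we introduce our condition on $\cL$, compare it with more familiar ones, and give an example where it fails.

\subsection{Balanced measures}
Let $\cD$ be the cone of bounded smooth functions $\chi$ on $M$ such that $\chi\geqslant0$ and $d\chi=0$ outside some compact set. It contains $\Cc$ and the constant $1$.

\begin{df}
A finite positive measure $\rho$ on $M$ is \emph{balanced} at $(\lambda,x)$ if
\begin{equation}\label{e.bal}
\int(\lambda-\cL)\chi\,d\rho\leqslant\chi(x)\qquad\text{for all }\chi\in\cD .
\end{equation}
We say that $\cL$ has \emph{no return from infinity} if, for all $\lambda>0$ and $x\in M$, the only such measure is $G_\lambda(x,\cdot)$.
\end{df}

The measure $G_\lambda(x,\cdot)$ is balanced by (B3). Any balanced measure satisfies $(\lambda-\cL^*)\rho=\delta_x$ and $\lambda\rho(M)\leqslant1$. Informally, \eqref{e.bal} adds to the forward equation the requirement that no end of $M$ emits more mass than it absorbs.

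\begin{lem}\label{l.min}
If $\rho,\nu$ are finite positive measures and $(\lambda-\cL^*)\rho=\nu$, then $\rho\geqslant\nu G_\lambda$.
\end{lem}

\begin{proof}
Let $0\leqslant f\in\Cc$ and fix a smooth positive $\psi\in C_0(M)$. Choose smooth functions $V_n\geqslant0$ which vanish on compact sets exhausting $M$, with $V_n\geqslant\cL\psi/\psi$ outside larger compact sets. Let $F_n$ be given by (B1) with $V=V_n$. Then $F_n\to G_\lambda f$ pointwise. Optional stopping gives $F_n\leqslant c_n\psi$, so $F_n\in C_0(M)$. If $\Theta$ is smooth and convex, vanishes near $0$, and has $0\leqslant\Theta'\leqslant1$, then $\Theta(F_n)\in\Cc$, and $(\lambda-\cL)\Theta(F_n)\leqslant f$ by \eqref{e.chain}. Thus $\nu(\Theta(F_n))\leqslant\rho(f)$. Let $\Theta(s)\to s^+$ and then $n\to\infty$.
\end{proof}

\begin{prop}\label{p.criteria}
Consider the following conditions.
\begin{enumerate}
\item[(a)] Brownian motion does not explode.
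\item[(b)] $G_\lambda f/G_\lambda1\in C_0(M)$ for all $\lambda>0$ and $f\in\Cc$.
\item[(c)] For every $\lambda>0$, the only finite positive measure with $\cL^*\nu=\lambda\nu$ is zero.
\end{enumerate}
Each of \textup{(a)} and \textup{(b)} implies that $\cL$ has no return from infinity. Also \textup{(c)} implies \textup{(b)}, and \textup{(b)} implies that $\cL$ is Feller. If $M$ has one end and \textup{(a)} fails, then no return from infinity is equivalent to \textup{(b)} and to \textup{(c)}.
\end{prop}

\begin{proof}
Let $\rho$ be balanced at $(\lambda,x)$. Under (a), $G_\lambda(x,\cdot)$ has mass $1/\lambda$, so it equals $\rho$ by Lemma \ref{l.min}.

Assume (b). Then $\cL$ is Feller, because $G_\lambda1\leqslant1/\lambda$. Given $f\in\Cc$ and $\theta>0$, choose a compact neighborhood $C$ of $\{x\}\cup\supp f$ with $G_\lambda f<\theta G_\lambda1$ on $\partial C$. By Dini's theorem there are $\varphi\in\Cc$ with $0\leqslant\varphi\leqslant1$, and $0<\theta'\leqslant\theta$, such that $F=G_\lambda(f-\theta\varphi)<-2\theta'$ on $\partial C$. Let $\Theta$ be smooth and concave, equal to $s+\theta'$ for $s\leqslant-2\theta'$ and to $0$ for $s\geqslant-\theta'/2$. Put $\chi=F+\theta'$ on $C$ and $\chi=\Theta(F)$ outside $C$. Since $F\in C_0(M)$ we have $\chi\in\Cc$, and $(\lambda-\cL)\chi\geqslant f-\theta$ by \eqref{e.chain}. Therefore
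\[
\rho(f)-\theta/\lambda\leqslant\chi(x)\leqslant G_\lambda f(x)+\theta .
\]
Letting $\theta\to0$, and doing the same for $-f$, we get $\rho=G_\lambda(x,\cdot)$.

If (b) fails, there are $\lambda$, $f$ and $x_n\to\infty$ with $|G_\lambda f(x_n)|\geqslant cG_\lambda1(x_n)$ for some $c>0$. A vague limit point of $G_\lambda(x_n,\cdot)/G_\lambda1(x_n)$ then violates (c).

Finally, suppose that $M$ has one end, that $\nu$ violates (c), and that $\lambda G_\lambda1(x)<1$. Every $\chi\in\cD$ is now a nonnegative constant plus an element of $\Cc$. Hence $G_\lambda(x,\cdot)+\theta\nu$ is balanced for small $\theta>0$.
\end{proof}

\subsection{An example: the Heisenberg group}
Let $\mathbb H=\R^3$ with the orthonormal frame $X=\partial_x-\frac y2\partial_z$, $Y=\partial_y+\frac x2\partial_z$. Put
\[
w=w_1+iw_2=(x+iy)^3,\qquad\Psi=-2w_1^2+\tfrac12w_2^2,
\]
and let $\cV$ be spanned by $\partial_z-(Y\Psi)X+(X\Psi)Y$. By \eqref{e.L},
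\[
\cL=\tfrac12\big(X^2+Y^2+\nabla\Psi\big),
\]
which is symmetric for $\mu=e^\Psi dx\,dy\,dz$.

\begin{prop}\label{p.heis}
This operator is Feller and has return from infinity.
\end{prop}

\begin{proof}
On functions of $w$, conformality gives
\[
\cL=\tfrac92|w|^{4/3}\mathcal A,\qquad\mathcal A=(\partial_1^2-4w_1\partial_1)+(\partial_2^2+w_2\partial_2).
\]
Start off the $z$-axis, which is then never hit because points are polar in the plane. After a time change, $w(B_t)$ is the diffusion $w(s)$ generated by $\mathcal A$. Since $e^{-s}w_2(s)$ has a nonzero limit, $\zeta=\frac29\int_0^\infty|w(s)|^{-4/3}ds$ is almost surely finite.

The second summand of $\mathcal A$ maps $e^{-w_2^2/2}$ to its negative. The function $k(w_1)=(1+w_1^2)^{-1/8}$ satisfies $k''-4w_1k'\leqslant k$. Hence $\psi=k(w_1)e^{-w_2^2/2}$ has $\cL\psi\leqslant0$, and (B3) gives $|G_\lambda f|\leqslant c\psi$ for $f\in C_c^\infty(\mathbb H)$. So $G_\lambda f\to0$ as $(x,y)\to\infty$, uniformly in $z$. For bounded $(x,y)$ the measures $G_\lambda((x,y,0),\cdot)$ are tight, by (B1) and Dini's theorem. By translation invariance in $z$, $G_\lambda f\to0$ as $|z|\to\infty$ uniformly for such $(x,y)$. Thus $\cL$ is Feller.

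Next define
\[
\phi=\phi_1(w_1)e^{-w_2^2/2},\qquad\phi_1(w_1)=\int_0^\infty s^{-3/4}e^{sw_1-s^2/8}\,ds .
\]
Integration by parts gives $\phi_1''-4w_1\phi_1'=\phi_1$, so $\cL\phi=0$. Moreover,
\[
\phi e^\Psi=\int_0^\infty s^{-3/4}e^{-(s-4w_1)^2/8}\,ds\leqslant c(1+|w_1|)^{-3/4}.
\]
In polar coordinates $w_1=r^3\cos3\theta$, so $\phi e^\Psi$ is integrable over the $(x,y)$-plane.

To gain integrability in $z$, consider the diffusion generated by $\phi^{-1}\cL(\phi\,\cdot)$. After the same time change, $w_2$ is an Ornstein--Uhlenbeck process with drift $-w_2$, and $w_1$ has drift $2\phi_1'/\phi_1-4w_1$. The function $\phi_1'/\phi_1$ is positive, increasing, and asymptotic to $4w_1$ at $+\infty$. Hence, almost surely, $w_1(s)\to+\infty$, $s^{-1}\log w_1(s)\to4$ and $w_2(s)=O(s)$. In
\[
dz=\tfrac12(x\,dy-y\,dx)=\tfrac16|w|^{-4/3}(w_1\,dw_2-w_2\,dw_1)
\]
the drift and diffusion coefficients are $O((1+|w_2|)|w|^{-1/3})$, and so decay exponentially in $s$. Therefore $z$ has a finite limit $z_\infty$. The probability $\pi(x,y,z)$ that $z_\infty\in[0,1]$ is harmonic for this diffusion, and $\int\pi\,dz=1$ by translation invariance. It follows that $\nu=\pi\phi\,\mu$ is a nonzero finite positive measure with $\cL^*\nu=0$.

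By Lemma \ref{l.min}, the measure $\nu-\lambda\nu G_\lambda$ is positive. It is annihilated by $\lambda-\cL^*$, and it is nonzero because $\zeta<\infty$. So (a) and (c) of Proposition \ref{p.criteria} both fail, and $\mathbb H$ has one end.
\end{proof}

\begin{example}\label{ex.circle}
There are two variants on $\R^2\times S^1$. The first is the canonical contact structure with orthonormal frame $\partial_x$, $\partial_y+a(x,y)\partial_z$, where $\partial_xa=e^{-\Psi}$. The second is the Riemannian metric $dx^2+dy^2+e^{2\Psi}dz^2$. Both are complete and have one end. In both, the volume is a multiple of $\mu=e^\Psi dx\,dy\,dz$, and $\cL$ acts on functions of $w$ as a multiple of $|w|^{4/3}\mathcal A$. Now $\psi$ vanishes at infinity and $\phi\mu$ is already finite. So both sub-Laplacians are Feller and have return from infinity.
\end{example}

\section{Weak Convergence and Random Walks}

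We recall the walk, reduce its convergence to that of the resolvents, and state the main results, Theorems \ref{t.suff}, \ref{t.iff} and \ref{t.liouville}. The longer proofs are in Section \ref{s.proofs}.

\subsection{A sub-Riemannian random walk}
Let $e_1,e_2,\dots$ be independent exponential variables of mean one. Given $\eps>0$ and $v\in\cH_x$, the walk is $\xi^\eps_t=\gamma_v(\eps t)$ for $t\leqslant e_1$. At $x_1=\xi^\eps_{e_1}$ it draws $v_1$ from $\U_{x_1}$ and follows $\gamma_{v_1}(\eps\,\cdot)$ for time $e_2$, arriving at $x_2$, and so on. We call these pieces \emph{flights}. If $M$ is incomplete the walk may reach $\infty$, and then it stays there. Put
\[
T^\eps_tf(x,v)=\E f(\xi^\eps_t),\qquad Q^\eps_tf(x)=\int T^\eps_{t/\eps^2}f(x,v)\,\U_x(dv),\qquad R^\eps_\lambda=\int_0^\infty e^{-\lambda t}Q^\eps_t\,dt .
\]

\begin{df}
The walk \emph{converges locally} to a family of operators $P_t$ if, for every $f\in C_0(M)$, we have $T^\eps_{t/\eps^2}f(x,v)\to P_tf(x)$ uniformly for bounded $t$, bounded $|v|$, and $x$ in compact sets. It \emph{converges uniformly} if $x$ may range over all of $M$.
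\end{df}

Some bound on $|v|$ is needed even in $\R^d$, since for $|v|=1/\eps$ the first flight has macroscopic length. Define the one-step kernel
\[
K_\delta f(x)=\int\!\!\int_0^\infty e^{-s}f(\gamma_v(\delta s))\,ds\,\U_x(dv).
\]
With $a=1+\lambda\eps^2$ and $\delta=\eps/a$, conditioning on the first flight gives $R^\eps_\lambda f=a^{-1}K_\delta(\eps^2f+R^\eps_\lambda f)$. Hence
\begin{equation}\label{e.series}
R^\eps_\lambda=\eps^2\sum_{n\geqslant1}a^{-n}K_\delta^n .
\end{equation}

\begin{lem}\label{l.step}
For $\chi\in\cD$ and $\delta\leqslant1$ we have $K_\delta\chi-\chi\leqslant\delta^2\cL\chi+c\delta^3$ on $M$. Every vague limit point of $R^\eps_\lambda(y,\cdot)$, as $\eps\to0$ and $y\to x$, is balanced at $(\lambda,x)$.
\end{lem}

\begin{proof}
Let $\chi\geqslant0$ and $d\chi=0$ outside the compact set $C$. Choose $r>0$ so that the closed $2r$-neighborhood of $C$ is compact. Flights of length at least $r$ have probability $e^{-r/\delta}$. Within distance $r$ of $C$ the bound follows from Taylor's formula, since $\U_x$ is centered and $\E e_1^2=2$. At the remaining points, $\cL\chi(x)=0$ and $\chi(\gamma_v(s))\leqslant\chi(x)$ for $s<r$.

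By \eqref{e.series}, $R^\eps_\lambda\big(\lambda\chi-\eps^{-2}(K_\delta\chi-\chi)\big)=K_\delta\chi$. Therefore $R^\eps_\lambda(\lambda-\cL)\chi\leqslant\chi+O(\eps)$. This inequality passes to vague limits, because $(\lambda-\cL)\chi$ is continuous and is nonnegative outside $C$.
\end{proof}

\subsection{Convergence of semigroups}
The next statement is proved in Section \ref{s.resproof}.

\begin{prop}\label{p.res}
Let $P_t$ be linear operators on $\Cc$ such that $P_tf(x)$ is jointly continuous and $\|P_tf\|\leqslant\|f\|$. Suppose that $R^\eps_\lambda f\to\int_0^\infty e^{-\lambda t}P_tf\,dt$ locally uniformly, for all $\lambda>0$ and $f\in\Cc$. Then the walk converges locally to $P_t$. If $P_t$ extends to a strongly continuous semigroup on $C_0(M)$, the walk converges uniformly.
\end{prop}

\begin{thm}\label{t.suff}
Let $\fS$ be any structure, complete or not, for which $\cL$ has no return from infinity. Then the walk converges locally to $e^{t\cL}$. It converges uniformly if $\cL$ is Feller and, when $M$ is complete, only in that case.
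\end{thm}

\begin{proof}
Lemma \ref{l.step} gives $R^\eps_\lambda f\to G_\lambda f$ locally uniformly, so Proposition \ref{p.res} applies. If $M$ is complete and $f\in\Cc$, then $Q^\eps_tf$ has compact support. A uniform limit of such functions vanishes at infinity.
\end{proof}

The resolvent assumption of \cite{GL} implies condition (b) of Proposition \ref{p.criteria}, so Theorem \ref{t.suff} contains \cite[Theorem 4.9]{GL}. It also controls the paths beyond the explosion time.

\begin{cor}\label{c.path}
Suppose that the walk converges locally to $e^{t\cL}$, and start it at $x$ with velocity drawn from $\U_x$. Then $(\xi^\eps_{t/\eps^2})_{t\geqslant0}$ converges in law to $(B_t)_{t\geqslant0}$ in $C([0,\infty),M\cup\{\infty\})$.
\end{cor}

\subsection{Necessity of the condition}

\begin{thm}\label{t.iff}
Let $M$ be complete, let $\cH$ be non-degenerate, and fix $\sigma\in\{0,1\}$. The following are equivalent.
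\begin{enumerate}
\item[(i)] $\cL$ has no return from infinity.
\item[(ii)] There is a continuous function $\eta>0$ on $M$ such that, for every smooth $u$ with $|u|\leqslant\eta$, the walk of $\fS_u$ converges locally to $e^{t\cL_u}$.
\item[(iii)] There is a continuous function $\eta>0$ on $M$ such that, for every smooth $u$ with $|u|\leqslant\eta$, the limit $\lim_{\eps\to0}Q^\eps_tf(x)$ for $\fS_u$ exists for all $t$, $x$ and $f\in\Cc$.
\end{enumerate}
If \textup{(i)} fails and $\cL$ is Feller, then for every $\eta$ the function $u$ violating \textup{(iii)} can be chosen so that $\cL_u$ is Feller.
\end{thm}

The proof occupies Sections \ref{s.energy}--\ref{s.necessity}. For manifolds with one end, Proposition \ref{p.criteria} makes (i) explicit: either there is no explosion, or $G_\lambda f=o(G_\lambda1)$ at infinity for all $\lambda>0$ and $f\in\Cc$.

\begin{cor}\label{c.counter}
Each of the following classes contains a complete structure for which $\cL$ is symmetric and Feller, but $T^\eps_{t/\eps^2}f(x,v)$ has no limit as $\eps\to0$ for some $f\in\Cc$, $t>0$ and unit vector $v\in\cH_x$:
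\begin{enumerate}
\item the Heisenberg group with its standard metric and a smooth vertical bundle;
\item canonical contact structures on $\R^2\times S^1$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{t.iff} with $\eta=1$, taking $\sigma=0$ in Proposition \ref{p.heis}, and $\sigma=1$ in Examples \ref{ex.circle} and \ref{ex.reeb}. If the limit existed for all unit $v\in\cH_x$, then $Q^\eps_tf(x)$ would converge.
\end{proof}

\subsection{Walks preserving a Liouville measure}
The following assumption is local, and is used only in Theorem \ref{t.liouville}.

\begin{assumption}\label{a.liouville}
The Hamiltonian flow preserves $g(\cH)\subset T^*M$, and $\cL$ is symmetric on $\Cc$ for a smooth positive measure $\mu$.
\end{assumption}

The first part says that $\cV$ is metric-preserving in the sense of \cite{GT}. Assumption \ref{a.liouville} holds on all Riemannian manifolds, on Carnot groups with $\cV$ the sum of the higher layers, for totally geodesic Riemannian foliations, and on connected open subsets of these.

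Let $\cF$ be the space of $\varphi\in L^2(\mu)$ with $|\nabla\varphi|\in L^2(\mu)$ such that, for each $s>0$ and almost every unit horizontal vector $v$,
\begin{equation}\label{e.F}
\varphi(\gamma_v(s))-\varphi(\gamma_v(0))=\int_0^{s\wedge\tau(v)}\langle\nabla\varphi,\dot\gamma_v(r)\rangle\,dr .
\end{equation}
Since $\varphi(\infty)=0$, this is a Dirichlet condition imposed only at the ends of geodesics.

\begin{thm}\label{t.liouville}
Under Assumption \ref{a.liouville}, the form $\frac1m\int|\nabla\varphi|^2d\mu$ with domain $\cF$ is closed, and the walk converges locally to its semigroup. If $M$ is complete, this semigroup is $e^{t\cL}$, and the convergence is uniform if and only if $\cL$ is Feller.
\end{thm}

\begin{rem}
The Riemannian metric of Example \ref{ex.circle} shows that Theorem \ref{t.liouville} does not follow from Theorem \ref{t.suff}. On an incomplete manifold the limit need not be $e^{t\cL}$. For instance, remove the middle-thirds Cantor set from the plane. The walk almost surely misses this set, whereas Brownian motion hits it.
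\end{rem}

\section{Proofs}\label{s.proofs}

\subsection{The proofs of Proposition \ref{p.res} and Corollary \ref{c.path}}\label{s.resproof}

\begin{proof}[Proof of Proposition \ref{p.res}]
By density we may take $f\in\Cc$. Let $n(t)$ be the least $n$ with $e_1+\dots+e_n>t/\eps^2$. This is a stopping time for the sequence of flights, and $\E n(t)=1+t/\eps^2$. Lemma \ref{l.step} applied to $\pm f$ gives $\|K_\eps f-f\|\leqslant c\eps^2$. The remaining duration of a flight is exponential, so $\E|f(\xi^\eps_{t/\eps^2})-f(x_{n(t)})|\leqslant c\eps$. Optional stopping for the martingale
\begin{equation}\label{e.mart}
f(x_n)-\sum_{j<n}(K_\eps f-f)(x_j),\qquad x_0=x,
\end{equation}
now yields
\begin{equation}\label{e.lip}
\|Q^\eps_tf-Q^\eps_sf\|\leqslant c(|t-s|+\eps).
\end{equation}
If $\eps_k\to0$ and $y_k\to x$, then by \eqref{e.lip} a subsequence of $t\mapsto Q^{\eps_k}_tf(y_k)$ converges locally uniformly to a continuous function. Its Laplace transform identifies it as $P_tf(x)$. Thus $Q^\eps_tf\to P_tf$ locally uniformly on $[0,\infty)\times M$.

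Suppose that $P_t$ is strongly continuous on $C_0(M)$, and fix $T,\theta>0$. Choose a compact $C\supset\supp f$ such that $|P_tf|\leqslant\theta$ outside $C$ for $t\leqslant T$. Choose $r>0$ such that the closed $r$-neighborhood $C'$ of $C$ is compact. Except with probability at most $(1+T/\eps^2)e^{-r/\eps}$, the first $n(T)$ flights are all shorter than $r$. In that case a walk starting outside $C'$ makes a turn in $C'\setminus C$ before it can reach $C$. The Markov property at the first turn in $C'$ gives, for $x\notin C'$ and $t\leqslant T$,
\[
|Q^\eps_tf(x)|\leqslant\sup_{s\leqslant T,\ y\in C'\setminus C}|Q^\eps_sf(y)|+\|f\|(1+T/\eps^2)e^{-r/\eps}\leqslant\theta+o(1).
\]
So $Q^\eps_tf\to P_tf$ uniformly on $[0,T]\times M$.

Finally, $T^\eps_{t/\eps^2}f(x,v)=\E\,Q^\eps_{t-s}f(\gamma_v(s/\eps))$ with $s=\min(t,\eps^2e_1)$. Both assertions follow, by the local, respectively global, uniform continuity of $P_tf(x)$.
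\end{proof}

\begin{proof}[Proof of Corollary \ref{c.path}]
The proof of \eqref{e.lip} also bounds the conditional expectation of the increment of $f(\xi^\eps_{\cdot/\eps^2})$ after any bounded stopping time. Applying this to $f$ and $f^2$ verifies Aldous' tightness criterion for $f(\xi^\eps_{\cdot/\eps^2})$. The paths are continuous, and $\Cc$ separates the points of the compact space $M\cup\{\infty\}$, so their laws are tight. By \eqref{e.mart} and Lemma \ref{l.step}, any limit solves the martingale problem for $\cL$ on $\Cc$. It is therefore a horizontal Brownian motion until it first reaches $\infty$. By hypothesis it has the same one-dimensional distributions as $B$, so it stays at $\infty$ afterwards.
\end{proof}

\subsection{An energy estimate}\label{s.energy}
Until the end of Section \ref{s.necessity} we are in the setting of Theorem \ref{t.iff}. Fix any smooth positive measure $\mu$ and write $\cL=\frac1m\dv\nabla+X_0$, with $X_0$ horizontal. Put $\mu_u=e^{(\kappa+\sigma)u}\mu$ and
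\[
q_u(r,\chi)=\lambda e^{(\kappa+\sigma)u}r\chi+e^{\kappa u}\big(\tfrac1m\langle\nabla r,\nabla\chi\rangle-rX_0\chi\big).
\]
By \eqref{e.Lu}, integration by parts turns $\int r\,(\lambda-\cL_u)\chi\,d\mu_u$ into $\int q_u(r,\chi)\,d\mu$. Note that $q_u$ contains no derivatives of $u$.

\begin{lem}\label{l.energy}
Let $A$ be a compact subset of a relatively compact open set $U$. Let $u,u',r,\chi$ be smooth on $U$ and satisfy there
\[
|u|,|u'|\leqslant1,\quad r\geqslant0,\quad(\lambda-\cL_u^*)(r\mu_u)=0,\quad|\chi|\leqslant2/\lambda,\quad(\lambda-\cL_{u'})\chi\geqslant-1 .
\]
Then
\[
\int_A|q_u(r,\chi)-q_{u'}(r,\chi)|\,d\mu\leqslant c\,\sup_A|u-u'|\int_Ur\,d\mu_u ,
\]
where $c$ does not depend on $u,u',r,\chi$ and is locally bounded in $\lambda>0$.
\end{lem}

\begin{proof}
It suffices to bound $\nabla\chi$ in $L^2(A)$ by $c$, and to bound $r$ and $\nabla r$ in $L^2(A)$ by $c\|r\|_{L^1(U)}$. Take $\varphi\in C_c^\infty(U)$ with $0\leqslant\varphi\leqslant1$ and $\varphi=1$ on $A$. Testing the inequality for $\chi$ against $\varphi^2(2/\lambda-\chi)\mu_{u'}$ gives $\int\varphi^2|\nabla\chi|^2d\mu\leqslant c+c\int\varphi|\nabla\chi|\,d\mu$. This proves the first bound.

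For an integer $N\geqslant2$, the identity $\int q_u(r,\varphi^{2N}r)\,d\mu=0$ gives
\[
\|\nabla(\varphi^Nr)\|_{L^2}\leqslant c\|\varphi^{N-1}r\|_{L^2}.
\]
By H\"ormander's subelliptic estimate \cite{Hormander} and the Sobolev embedding, it follows that $\|\varphi^Nr\|_{L^p}\leqslant c\|\varphi^{N-1}r\|_{L^2}$ for some $p>2$ independent of $N$. Define $\beta\in(0,1)$ by $\frac12=\frac\beta p+1-\beta$, and take $N\geqslant1/(1-\beta)$. H\"older's inequality gives
\[
\|\varphi^{N-1}r\|_{L^2}\leqslant\|\varphi^Nr\|_{L^p}^\beta\|r\|_{L^1(U)}^{1-\beta}.
\]
Hence $\|\varphi^{N-1}r\|_{L^2}\leqslant c\|r\|_{L^1(U)}$, and the remaining bounds follow.
\end{proof}

\begin{cor}\label{c.gap}
Let $A,U$ be as above, and let $u$ be smooth and supported in $A$, with $\|u\|\leqslant1$. Let $\cL',\cL''$ be sub-Laplacians which agree outside $A$, such that $\cL'=\cL$ and $\cL''=\cL_u$ on $U$. Then, for $f\in\Cc$ and $y\notin U$,
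\[
|G''_\lambda f(y)-G'_\lambda f(y)|\leqslant c\,\|u\|\,\|f\|\,G'_\lambda(y,U),
\]
where $c$ depends only on $A$, $U$, $\lambda$ and $\cL$.
\end{cor}

\begin{proof}
Let $\|f\|=1$, $\chi=G''_\lambda f$ and $\rho=G'_\lambda(y,\cdot)$, and write $\rho=r\mu$ on $U$. By Lemma \ref{l.compact}, $\chi(y)=\int(\lambda-\cL')\chi\,d\rho$. Since $f=(\lambda-\cL'')\chi$, we obtain
\[
\chi(y)-\int fe^{(\kappa+\sigma)u}\,d\rho=\int_A\big(q_0(r,\chi)-q_u(r,\chi)\big)\,d\mu .
\]
Now apply Lemma \ref{l.energy} to the pair $(0,u)$.
\end{proof}

\subsection{The proof that (i) implies (ii) in Theorem \ref{t.iff}}

\begin{lem}\label{l.dual}
Suppose that $\cL$ has no return from infinity.
\begin{enumerate}
\item For $f\in\Cc$ we have $G_\lambda f(x)=\inf\{\chi(x):\chi\in\cD,\ (\lambda-\cL)\chi\geqslant f\}$. If $\|f\|\leqslant1$, one may also require $|\chi|\leqslant2/\lambda$.
\item Any sub-Laplacian $\cL'$ equal to $\cL$ outside a compact set has no return from infinity.
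\end{enumerate}
\end{lem}

\begin{proof}
(1) Call the infimum $I(f)$. It is sublinear in $f$, and $G_\lambda f(x)\leqslant I(f)\leqslant\|f^+\|/\lambda$. Given $f_0$, the Hahn--Banach theorem provides a linear functional $\rho\leqslant I$ with $\rho(f_0)=I(f_0)$. It is a positive measure of mass at most $1/\lambda$. Let $\chi\in\cD$. For cutoff functions $0\leqslant\varphi\leqslant1$ equal to $1$ on a large compact set, $\varphi(\lambda-\cL)\chi\leqslant(\lambda-\cL)\chi$, and so $\rho(\varphi(\lambda-\cL)\chi)\leqslant\chi(x)$. Letting $\varphi\uparrow1$ shows that $\rho$ is balanced. Hence $I(f_0)=G_\lambda f_0(x)$.

If $\|f\|\leqslant1$, any admissible $\chi$ is at least $-1/\lambda$ by (B3). Let $\Theta\leqslant2/\lambda$ be smooth, concave and nondecreasing, with $\Theta(s)=s$ for $s\leqslant1/\lambda$. Then $\Theta(\chi)\leqslant\chi$, and \eqref{e.chain} gives $(\lambda-\cL)\Theta(\chi)\geqslant1-\Theta'(\chi)+\Theta'(\chi)f\geqslant f$.

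(2) Let $\rho$ be balanced for $\cL'$ at $(\lambda,x)$, and let $F=G'_\lambda f$ with $f\in\Cc$. By Lemma \ref{l.compact} and part (1), there are $\chi_k\in\cD$ such that the functions $s_k=\chi_k-F$ satisfy $s_k\geqslant0$, $(\lambda-\cL)s_k\geqslant0$ and $s_k(x)\to0$. By (B3), $G_{\lambda+1}s_k(x)\leqslant s_k(x)$. Hence $s_k\to0$ in $L^1_{\rm loc}(M\setminus\{x\})$ by (B2).

Let $0\leqslant\varphi\leqslant1$ be smooth, equal to $1$ outside a compact set, and zero near $x$ and wherever $\cL'\neq\cL$. Then $F+\varphi s_k\in\cD$, and \eqref{e.bal} gives
\[
F(x)\geqslant\rho(f)-\int[\cL,\varphi]s_k\,d\rho .
\]
The commutator is a differential operator with compact support away from $x$, where $\rho$ is smooth. Integration by parts shows that the last integral tends to zero. So $\rho(f)\leqslant G'_\lambda f(x)$, and the same holds for $-f$.
\end{proof}

Assume (i). Take a compact exhaustion $(C_j)$ of $M$, the compact sets $A_j=C_{j+1}\setminus\operatorname{int}C_j$, and a locally finite family of relatively compact open sets $U_j\supset A_j$. Let $c_j$ be a constant for which Lemma \ref{l.energy} holds with $A_j$, $U_j$ and all $\lambda\in[1/j,j]$. Choose $\eta\leqslant1$ with $c_j\eta\leqslant2^{-j}$ on $A_j$. By Theorem \ref{t.suff}, it is enough to show that $\cL_u$ has no return from infinity when $|u|\leqslant\eta$.

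Let $\rho$ be balanced for $\cL_u$ at $(\lambda,x)$, and write $\rho=r\mu_u$ away from $x$. Let $f\in\Cc$ with $\|f\|\leqslant1$. Take $n$ so large that $\lambda\in[1/n,n]$, $\supp f\subset C_n$, and $x\notin U_j$ for $j\geqslant n$. Let $u'=\varphi u$, where $\varphi\in\Cc$, $0\leqslant\varphi\leqslant1$ and $\varphi=1$ on $C_n$. By Lemma \ref{l.dual}(2), $\cL_{u'}$ has no return from infinity; let $G'_\lambda$ be its resolvent. If $\chi\in\cD$, $|\chi|\leqslant2/\lambda$ and $(\lambda-\cL_{u'})\chi\geqslant f$, then
\begin{align*}
\chi(x)\geqslant\int(\lambda-\cL_u)\chi\,d\rho
&=\int e^{(\kappa+\sigma)(u'-u)}(\lambda-\cL_{u'})\chi\,d\rho+\int_{M\setminus C_n}(q_u-q_{u'})(r,\chi)\,d\mu\\
&\geqslant\rho(f)-2^{1-n}/\lambda .
\end{align*}
The integration by parts is justified because $\nabla\chi$ has compact support. Applying Lemma \ref{l.dual}(1) to $\pm f$, we get $|\rho(f)-G'_\lambda f(x)|\leqslant2^{1-n}/\lambda$. The number $G'_\lambda f(x)$ does not depend on $\rho$, and $n$ is arbitrarily large. So any two balanced measures coincide. \qed

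\smallskip
Clearly (ii) implies (iii). The remaining implication takes three steps. We realize any balanced measure, approximately, by a drift supported far away. We then imitate this drift, at one value of $\eps$, by a uniformly small function $u$. Finally we repeat the construction in disjoint regions tending to infinity.

\subsection{Realizing a balanced measure by a drift}

\begin{lem}\label{l.drift}
Let $\rho$ be balanced at $(\lambda,x)$, let $C$ be compact, and let $0<\theta<1$. There is a smooth horizontal vector field $b$, with compact support disjoint from $C$, such that the resolvent $G^b_\lambda$ of $\cL+b$ satisfies
\[
G^b_\lambda(x,\cdot)=(1-\theta)\rho+\theta G_\lambda(x,\cdot)\ \text{ on }C,\qquad\lambda G^b_\lambda1(x)\geqslant1-\theta .
\]
\end{lem}

\begin{proof}
Enlarge $C$ to a smooth compact domain containing $x$. Its complement has finitely many components $E_i$. Choose $\varphi_0,\varphi\in\Cc$ with values in $[0,1]$, such that $\varphi_0=1$ near $C$ and $\varphi=1$ near $\supp\varphi_0$. The signed measure $\nu_0=\delta_x-(\lambda-\cL^*)(\varphi\rho)$ is smooth and compactly supported, and it vanishes near $\supp\varphi_0$. For $\chi_i=(1-\varphi_0)1_{E_i}\in\cD$, the inequality \eqref{e.bal} gives
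\[
\nu_0(E_i)=\nu_0(\chi_i)=-\int\varphi\,(\lambda-\cL)\chi_i\,d\rho\geqslant-\int(\lambda-\cL)\chi_i\,d\rho\geqslant0 .
\]
So there is a smooth measure $\rho_1\geqslant0$, compactly supported in $M\setminus C$, with $\lambda\rho_1(E_i)=\nu_0(E_i)$ for all $i$. Then $\nu=\delta_x-(\lambda-\cL^*)(\varphi\rho+\rho_1)$ has zero mass on each $E_i$. In particular $\varphi\rho+\rho_1$ has mass $1/\lambda$.

Since each $E_i$ is connected, $\nu=(\dv Y)\mu$ for a vector field $Y$ compactly supported in $M\setminus C$. We may take $Y$ horizontal. Indeed, $Y$ is a finite sum of iterated brackets of horizontal fields with coefficients in $C_c^\infty(M\setminus C)$, and the brackets can be shortened by the identity
\[
\dv(a[Y_1,Y_2])=\dv\big(\dv(aY_2)Y_1-\dv(aY_1)Y_2\big).
\]

Put $\rho'=(1-\theta)(\varphi\rho+\rho_1)+\theta G_\lambda(x,\cdot)$. It has a smooth positive density $r$ away from $x$. With $b=(1-\theta)Y/r$ we get
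\[
(\lambda-(\cL+b)^*)\rho'=\delta_x-(1-\theta)\nu+\dv(rb)\mu=\delta_x .
\]
It remains to check that $\rho'=G^b_\lambda(x,\cdot)$. For $f\in\Cc$ write $G^b_\lambda f=F_1+F_2$, where $F_1\in\Cc$ and $F_2$ vanishes near the supports of $\varphi$, $\rho_1$ and $b$. By Lemma \ref{l.compact}, $F_2=G_\lambda(\lambda-\cL)F_2$. Therefore
\[
\rho'(f)=\int(\lambda-\cL-b)(F_1+F_2)\,d\rho'=F_1(x)+\theta F_2(x)=G^b_\lambda f(x),
\]
since $F_2(x)=0$.
\end{proof}

\subsection{Imitating a drift by a small function}\label{s.imitate}
The walk uses the vertical bundle only at its turning points. So it suffices to make $\nabla u/m$ close to $b$ outside a set where the walk is unlikely to turn.

\begin{lem}\label{l.imitate}
Let $b$ be a smooth horizontal vector field with compact support, and let $x\notin\supp b$, $f\in\Cc$ and $\lambda,\eps,\theta>0$. There is a smooth $u$, with $\supp u\subset\supp b$ and $\|u\|\leqslant\theta$, such that the values of $R^\eps_\lambda f(x)$ for $\fS_u$ and for $\fS^b$ differ by at most $\theta$.
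\end{lem}

\begin{proof}
By \eqref{e.series} it suffices to approximate $K_\delta^nf(x)$ for $n\leqslant N$, with $\delta$ and $N$ fixed. We use a Riemannian metric extending $\langle\cdot,\cdot\rangle$ to measure tensors.

\emph{Step 1. The functions $u_k$.} Let $\alpha=m\,g(b)$. There is $c_0$ such that, for every $\Lambda>0$, we can write $\alpha$ as a finite sum $\sum_ja_j\,d\phi_j$ with the following properties. The function $\phi_j$ is smooth on an open set $O_j$, no point lies in more than $c_0$ of these sets, $a_j\in C_c^\infty(O_j)$ is supported in $\supp b$, and
\[
|a_j|\leqslant c_0,\qquad|d\phi_j|\leqslant c_0,\qquad\operatorname{Hess}\phi_j\geqslant\Lambda\quad\text{on }O_j .
\]
To see this, use a fixed partition of unity to reduce to one chart. Then use a second one, subordinate to small cubes with bounded overlap. On the cube with center $y_0$, expand in the differentials of the $d$ functions $y^i+\Lambda'|y-y_0|^2$. We first take $\Lambda'$ large, and then the cubes so small that these differentials are close to $dy^i$.

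Fix $\vartheta>0$, and $T$ with $e^{-T/\delta}\leqslant\vartheta$. Choose a smooth $1$-periodic function $S$ such that, in each period, $S'=1$ outside an interval of length $\vartheta/2$. With $\Lambda$ to be chosen in Step 2, put
\[
u_k=\frac1k\sum_ja_jS(k\phi_j),\qquad\text{so that}\qquad du_k=\sum_ja_jS'(k\phi_j)\,d\phi_j+O(1/k).
\]
For large $k$ we have
\begin{equation}\label{e.ubound}
|u_k|\leqslant1,\qquad|du_k|\leqslant c_0^3\|S'\|+1 .
\end{equation}
Also $du_k=\alpha+O(1/k)$ outside $\Sigma_k=\bigcup_j\{y\in\supp a_j:S'(k\phi_j(y))\neq1\}$.

\emph{Step 2. One flight.} Consider the unit speed flights $(q(s),p(s))$, $0\leqslant s\leqslant T$, of $\fS_{u_k}$ which start within distance $2NT$ of $x$. In the original metric $e^{-1}\leqslant|\dot q|^2\leqslant e$, so they have length less than $2T$ and stay in a fixed compact set. They lie on the level $1/2$ of the Hamiltonian $e^{-\sigma u_k}H$, so in local coordinates
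\begin{equation}\label{e.pert}
\dot q=e^{-\sigma u_k}\partial_pH,\qquad\dot p=-e^{-\sigma u_k}\partial_qH+\tfrac\sigma2\,du_k .
\end{equation}
Here $|\partial_qH|\leqslant c|p|$ and $|p(0)|\leqslant c(1+|du_k|)$. By Gronwall's inequality, $p$, $\dot p$ and the covariant acceleration of $q$ are bounded by a constant $c_1$. This constant depends on $u_k$ only through the bounds \eqref{e.ubound}, and so it is independent of $\Lambda$. We now take $\Lambda=e(c_0c_1+1)$. Then $(\phi_j\circ q)''\geqslant1$ whenever $q\in O_j$.

By van der Corput's lemma, the integral of $e^{2\pi ilk\phi_j(q(s))}$ over any interval on which $q\in O_j$ is $O(k^{-1/2})$, for integers $l\neq0$. Let $\Theta$ be continuous and $1$-periodic with mean $\overline\Theta$, and let $a\in C_c([0,T]\times O_j)$. Approximating $\Theta$ by trigonometric polynomials and dividing $[0,T]$ into short intervals, we get
\begin{equation}\label{e.vdc}
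\int_0^ta(s,q(s))\big(\Theta(k\phi_j(q(s)))-\overline\Theta\big)\,ds\longrightarrow0\qquad(k\to\infty),
\end{equation}
uniformly over $t\leqslant T$ and over the flights.

We use \eqref{e.vdc} twice. First, $\Theta=S'$ has mean zero, so the last term in \eqref{e.pert} tends weakly to zero. By the Arzel\`a--Ascoli theorem, flights whose initial covectors converge must converge uniformly to the corresponding trajectory of $H$. Second, take $\Theta\geqslant1_{\{S'\neq1\}}$ with $\overline\Theta\leqslant\vartheta$. Take $a(s,y)=\delta^{-1}e^{-s/\delta}\tilde a_j(y)$, where $\tilde a_j\in C_c(O_j)$ and $1_{\supp a_j}\leqslant\tilde a_j\leqslant1$. Summing over $j$, we see that a flight with exponential duration of mean $\delta$ lasts longer than $T$, or ends in $\Sigma_k$, with probability at most $(c_0+1)\vartheta+o(1)$.

\emph{Step 3. Iteration.} Let $K$ and $K_{(k)}$ be the kernels $K_\delta$ of $\fS^b$ and $\fS_{u_k}$. Let $D_n$ be the closed ball of radius $2(N-n)T$ about $x$. We claim that for $n\leqslant N$
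\begin{equation}\label{e.iter}
\limsup_{k\to\infty}\ \sup_{D_n\setminus\Sigma_k}|K_{(k)}^nf-K^nf|\leqslant2n(c_0+2)\vartheta\|f\| .
\end{equation}
This is trivial for $n=0$. Assume it for some $n<N$. By compactness it suffices to consider, along a subsequence, points $y_k\in D_{n+1}\setminus\Sigma_k$ converging to some $y$. Write
\[
K_{(k)}^{n+1}f-K^{n+1}f=K_{(k)}\big(K_{(k)}^nf-K^nf\big)+(K_{(k)}-K)K^nf .
\]
By the second conclusion of Step 2, the first term at $y_k$ is asymptotically bounded by the right side of \eqref{e.iter} plus $2(c_0+1)\vartheta\|f\|$. Since $du_k(y_k)\to\alpha(y)$, the initial covectors for $\fS_{u_k}$ at $y_k$ converge in law to those for $\fS^b$ at $y$. The function $K^nf$ is continuous, so by the first conclusion the second term is asymptotically bounded by $2\vartheta\|f\|$. This proves \eqref{e.iter}.

Finally, $x\notin\Sigma_k$, and $c_0$ does not depend on $\vartheta$. So we may take $u=u_k$, with $\vartheta$ small and then $k$ large.
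\end{proof}

\subsection{The proof that (iii) implies (i) in Theorem \ref{t.iff}}\label{s.necessity}
Suppose that (i) fails, and let $\eta$ be given; we may assume $\eta\leqslant1$. There are $\lambda$, $x$, a balanced measure $\rho$, and $f\in\Cc$ with $\|f\|\leqslant1$, such that
\[
5\theta:=|\rho(f)-G_\lambda f(x)|>0 .
\]
Put $\rho_n=\rho$ for odd $n$ and $\rho_n=G_\lambda(x,\cdot)$ for even $n$. We construct a compact exhaustion $(C_n)$, open sets $U_n$ with $\overline U_n\subset\operatorname{int}C_{n+1}\setminus C_n$, functions $u_n\in C_c^\infty(U_n)$, and numbers $\eps_n\leqslant1/n$. We write $\bar u_n=u_1+\dots+u_n$ and $\bar u_0=0$, and start with a compact neighborhood $C_1$ of $\{x\}\cup\supp f$.

At stage $n$, apply Lemma \ref{l.drift} to $\rho_n$ and $C_n$, with parameter $1/(n+1)$. This gives a vector field $b_n$. Choose a relatively compact open set $U_n\supset\supp b_n$ whose closure misses $C_n$. Let $c_n$ be the constant of Corollary \ref{c.gap} for $\supp b_n$ and $U_n$. The functions $u_j$ will satisfy
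\begin{equation}\label{e.small}
\supp u_j\subset\supp b_j,\qquad|u_j|\leqslant\eta,\qquad c_j\|u_j\|\leqslant2^{-j}\lambda\theta .
\end{equation}
Let $\nu_n$ be the resolvent measure of $\cL_{\bar u_{n-1}}+b_n$ at $(\lambda,x)$. Adding $u_1,\dots,u_{n-1}$ one at a time, and using Corollary \ref{c.gap} each time, we find that $\nu_n-G^{b_n}_\lambda(x,\cdot)$ has total variation at most $\theta$. Hence
\[
|\nu_n(f)-\rho_n(f)|\leqslant\theta+O(1/n),\qquad\nu_n(M)\geqslant1/\lambda-\theta-O(1/n).
\]
Consider the structure equal to $\fS^{b_n}$ on $U_n$ and to $\fS_{\bar u_{n-1}}$ elsewhere. By Lemmas \ref{l.step} and \ref{l.min}, every vague limit point of its measures $R^\eps_\lambda(x,\cdot)$ dominates $\nu_n$ and has mass at most $1/\lambda$. So we can choose $\eps_n\leqslant1/n$ for which
\begin{equation}\label{e.osc}
|R^{\eps_n}_\lambda f(x)-\rho_n(f)|\leqslant2\theta+O(1/n),
\end{equation}
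with an implied constant depending only on $\lambda$.

Now apply Lemma \ref{l.imitate} to $b_n$ and the complete structure $\fS_{\bar u_{n-1}}$. On $U_n$ this structure equals $\fS$, and there we use the right inverse fixed in Section \ref{s.perturb}. We obtain $u_n$ satisfying \eqref{e.small} such that \eqref{e.osc} holds for $\fS_{\bar u_n}$. The walk with parameter $\eps_n$ has finite speed. We can therefore choose a compact neighborhood $C_{n+1}$ of $C_n\cup\overline U_n$, containing the ball of radius $n$ about $x$, so large that no change of structure outside it alters $R^{\eps_n}_\lambda f(x)$ by more than $1/n$. This completes stage $n$.

The function $u=\sum u_n$ is smooth, $|u|\leqslant\eta$, and \eqref{e.osc} holds for $\fS_u$ and every $n$. Since $|\rho_{n+1}(f)-\rho_n(f)|=5\theta$, the sequence $R^{\eps_n}_\lambda f(x)$ diverges. By dominated convergence, $Q^{\eps_n}_tf(x)$ diverges for a set of $t$ of positive measure. Thus (iii) fails.

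Suppose in addition that $\cL$ is Feller. Let $G^{(n)}_\lambda$ and $G^{(\infty)}_\lambda$ be the resolvents of $\cL_{\bar u_n}$ and $\cL_u$, and let $0\leqslant\varphi\in\Cc$. The two diffusions agree until they leave $C_{n+1}$, so $G^{(\infty)}_\lambda\varphi\leqslant\liminf_nG^{(n)}_\lambda\varphi$. Corollary \ref{c.gap} and \eqref{e.small} then give
\[
G^{(\infty)}_\lambda\varphi(y)\leqslant G_\lambda\varphi(y)+\lambda\theta\|\varphi\|\sum_j2^{-j}G^{(j-1)}_\lambda(y,U_j)\qquad\text{for }y\notin\bigcup_jU_j .
\]
The right side vanishes at infinity, by Lemma \ref{l.compact} and dominated convergence. In particular, the supremum of $G^{(\infty)}_\lambda\varphi$ over $\partial C_n$ tends to zero. Once $C_n\supset\supp\varphi$, this supremum bounds $G^{(\infty)}_\lambda\varphi$ outside $C_n$, by the strong Markov property. So $\cL_u$ is Feller. \qed

\subsection{The proof of Theorem \ref{t.liouville}}\label{s.liouvilleproof}
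We first prove convergence in $L^2$. To pass to individual starting points we use the following lemma, which holds for every structure and is proved in Section \ref{s.ibp}.

\begin{lem}\label{l.ibp}
Let $\delta_k\to0$ and $x_k\to x$. Let $F_k$ be uniformly bounded Borel functions which converge in $L^2_{\rm loc}$ to a continuous function $F$. Then
\[
\lim_{t\downarrow0}\ \limsup_{k\to\infty}\big|K_{\delta_k}^{\lfloor t/\delta_k^2\rfloor}F_k(x_k)-F(x)\big|=0 .
\]
\end{lem}

\emph{Step 1. The Liouville measure.} Let $\mathcal S$ be the unit sphere bundle of $\cH$, with the measure $\mu(dx)\U_x(dv)$. Write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(\mathcal S)$. Let $\cP$ be the orthogonal projection onto the subspace $L^2(\mu)$. Put $c_{ij}^k=g(X_k)([X_i,X_j])$. By Assumption \ref{a.liouville} and \eqref{e.ham}, $v\mapsto\dot\gamma_v(s)$ is the flow on $\cH$ of the vector field
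\[
D=\sum_ih_iX_i+\sum_{i,j,k}c_{ij}^kh_ih_k\,\partial_{h_j}.
\]
Its divergence with respect to $\mu(dx)\,dh$ is $\sum_ih_i(\dv X_i-\sum_jc_{ji}^j)$. This vanishes by \eqref{e.L}, because symmetry means that $m\cL=\dv\nabla$. The flow also preserves $|h|$, so it preserves the measure on $\mathcal S$.

Thus $U_sF(v)=F(\dot\gamma_v(s))1_{\{s<\tau(v)\}}$ is a strongly continuous contraction semigroup on $L^2(\mathcal S)$. Let $\mathsf A$ be its generator. If $\varphi\in L^2(\mu)\cap\Dom\mathsf A$, then testing against $C_c^\infty(\mathcal S)$ shows that $|\nabla\varphi|\in L^2(\mu)$ and $\mathsf A\varphi(v)=\langle\nabla\varphi,v\rangle$. Comparison with \eqref{e.F} gives $\cF=L^2(\mu)\cap\Dom\mathsf A$. The form in the theorem is $\|\mathsf A\varphi\|_2^2$, so it is closed. Its operator $\cL_\cF$ is a self-adjoint extension of $\cL|_{\Cc}$. The flip $v\mapsto-v$ conjugates $U_s$ to $U_s^*$. Therefore
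\begin{equation}\label{e.flip}
\mathsf A^*\varphi=-\mathsf A\varphi,\qquad\cP\mathsf A\varphi=0\qquad(\varphi\in\cF).
\end{equation}

\emph{Step 2. Convergence in $L^2$.} For $f\in\Cc$, consider on $\mathcal S$ the functions
\[
W_\eps=\int_0^\infty e^{-\lambda t}T^\eps_{t/\eps^2}f\,dt,\qquad J_\eps=\eps^{-1}(W_\eps-\cP W_\eps).
\]
Conditioning on the first flight gives $W_\eps=(\lambda+\eps^{-2}-\eps^{-1}\mathsf A)^{-1}(f+\eps^{-2}\cP W_\eps)$. Iteration of this identity converges both uniformly and in $L^2$. So $W_\eps\in\Dom\mathsf A$ and
\begin{equation}\label{e.kin}
\lambda W_\eps-\eps^{-1}\mathsf AW_\eps+\eps^{-1}J_\eps=f .
\end{equation}
Since $\mathsf A$ is dissipative,
\begin{equation}\label{e.en}
\lambda\|W_\eps\|_2^2+\|J_\eps\|_2^2\leqslant(f,W_\eps).
\end{equation}
Hence $W_\eps$, $J_\eps$ and $\mathsf AW_\eps=J_\eps+O(\eps)$ are bounded in $L^2$. The graph of $\mathsf A$ is weakly closed. So every weak limit point $F$ of $W_\eps$ lies in $\cF$, and $J_\eps\rightharpoonup\mathsf AF$ along the same sequence. Testing \eqref{e.kin} against $\varphi\in\cF$ and using \eqref{e.flip}, we get $\lambda(W_\eps,\varphi)+(J_\eps,\mathsf A\varphi)=(f,\varphi)$. In the limit this says that $F=(\lambda-\cL_\cF)^{-1}f$. The right side of \eqref{e.en} tends to $(f,F)=\lambda\|F\|_2^2+\|\mathsf AF\|_2^2$, so the convergence is strong. Thus $R^\eps_\lambda f=\cP W_\eps\to F$ in $L^2(\mu)$.

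\emph{Step 3. Locally uniform convergence.} The function $F$ is smooth by hypoellipticity. By \eqref{e.series},
\[
\|R^\eps_\lambda f-K_\delta^nR^\eps_\lambda f\|\leqslant2n\eps^2\|f\| .
\]
Take $n=\lfloor t/\delta^2\rfloor$ and apply Lemma \ref{l.ibp}. We conclude that $R^\eps_\lambda f\to F$ locally uniformly.

The operator $\lambda(\lambda-\cL_\cF)^{-1}$ is a limit of sub-Markov operators, so the semigroup $P_t=e^{t\cL_\cF}$ is sub-Markov. For $f\in\Cc$, the map $t\mapsto P_tf$ is continuous in the graph norm of every power of $\cL_\cF$. By the subelliptic estimates, $P_tf(x)$ is jointly continuous. Proposition \ref{p.res} now gives local convergence to $P_t$.

If $M$ is complete, then $\cL$ is essentially self-adjoint on $\Cc$ \cite{Strichartz}. Hence $\cL_\cF$ is the Friedrichs extension, whose semigroup is that of $B_t$. The assertion about uniform convergence follows as in Theorem \ref{t.suff}. \qed

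\subsection{The proof of Lemma \ref{l.ibp}}\label{s.ibp}
Work in a chart around $x$ with an orthonormal frame, and put $\psi(y,z)=\gamma_{\sum z^iX_i(y)}(1)$. Near $x$, one step of $K_\delta$ is $y\mapsto\psi(y,\delta Z)$, where $Z$ is an exponential variable times an independent uniform unit vector in $\R^m$. The variable $Z$ is centered, has covariance $\frac2mI$ and all moments, and has a smooth positive density $\varrho$ on $\R^m\setminus\{0\}$.

Multiply $\psi(y,z)-y$ by a cutoff equal to $1$ near $(x,0)$, so that it becomes smooth and compactly supported on $\R^d\times\R^m$. Write $\delta=\delta_k$ and $n=\lfloor t/\delta^2\rfloor$, and consider the chain
\[
y_0=x_k,\qquad y_{j+1}=\psi(y_j,\delta Z_j),
\]
with independent copies $Z_j$ of $Z$. It agrees with the original chain until it leaves a fixed relatively compact neighborhood $O$ of $x$, or until some $|\delta Z_j|$ exceeds a fixed constant. By Doob's inequality, this happens within $n$ steps with probability at most $ct+o(1)$. Also $\E|y_n-x|^2\leqslant ct+o(1)$. It is therefore enough to prove, for fixed $t>0$, that
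\begin{equation}\label{e.goal}
\E\big[(|F_k-F|1_O)(y_n)\big]\longrightarrow0 .
\end{equation}

Fix $\beta\in C_c^\infty(\R^m\setminus\{0\})$ with $\E\beta(Z)=1$, and smooth functions $\alpha_1,\alpha_2,\dots$ with dense span in $L^2([0,t],\R^m)$. Define the derivations
\[
\mathfrak d_l=\delta\sum_{j<n}\beta(Z_j)\,\alpha_l(j\delta^2)\cdot\partial_{Z_j}.
\]
For a bounded smooth function $\Gamma$ of $Z_0,\dots,Z_{n-1}$ with bounded derivatives,
\begin{equation}\label{e.ibp}
\E[\mathfrak d_l\Gamma]=-\E\Big[\Gamma\,\delta\sum_{j<n}\alpha_l(j\delta^2)\cdot\frac{\partial(\beta\varrho)}{\varrho}(Z_j)\Big].
\end{equation}
The summands are independent, bounded and centered. So $|\E[\mathfrak d_l\Gamma]|\leqslant c_l\|\Gamma\|$, uniformly in $k$.

The vectors $J^l_j=\mathfrak d_ly_j$ satisfy $J^l_0=0$ and
\[
J^l_{j+1}=\partial_y\psi\,J^l_j+\delta^2\beta(Z_j)\,\partial_z\psi\,\alpha_l(j\delta^2),
\]
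where derivatives of $\psi$ are evaluated at $(y_j,\delta Z_j)$. Differentiating once more,
\[
\mathfrak d_{l'}J^l_{j+1}=\partial_y\psi\,\mathfrak d_{l'}J^l_j+\partial_y^2\psi\,[J^l_j,J^{l'}_j]+O\big(\delta^2(1+|J^l_j|+|J^{l'}_j|)\big).
\]
Given the past, $\partial_y\psi-I$ and $\partial_y^2\psi$ have mean $O(\delta^2)$ and $L^p$ norms $O(\delta)$ for all $p<\infty$. By the discrete Gronwall inequality, $\E|J^l_j|^4$ and $\E|\mathfrak d_{l'}J^l_j|^2$ are bounded uniformly in $k$ and $j\leqslant n$.

Put $Y_i=\partial_{z^i}\psi(\cdot,0)$ and $Y_0=\frac1m\sum_i\partial_{z^i}^2\psi(\cdot,0)$. By Taylor's formula and the diffusion approximation theorem \cite[Theorem 11.2.3]{SV}, for each $N$ the vector $(y_n,J^1_n,\dots,J^N_n)$ converges in law to the value at time $t$ of the solution of the It\^o system
\begin{align*}
dy&=\sqrt{2/m}\,\sum_iY_i(y)\,dW^i+Y_0(y)\,ds,\\
dJ^l&=\sqrt{2/m}\,\sum_i\partial Y_i(y)J^l\,dW^i+\Big(\partial Y_0(y)J^l+\sum_i\alpha_l^i(s)Y_i(y)\Big)ds ,
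\end{align*}
with $y(0)=x$, $J^l(0)=0$, and $W$ a standard Brownian motion. Up to a constant factor, $J^l(t)$ is the Malliavin derivative of $y(t)$ in the direction $\alpha_l$. Near $x$ we have $Y_i=X_i$ for $1\leqslant i\leqslant m$, so H\"ormander's condition holds at the starting point. Hence the Malliavin matrix of $y(t)$ is almost surely invertible \cite[Section 2.3]{Nualart}, and the vectors $J^l(t)$, $l\geqslant1$, almost surely span $\R^d$.

Given $\theta>0$, we can therefore choose $N$ and a smooth function $0\leqslant\Xi\leqslant1$, compactly supported in the set of $d\times N$ matrices of rank $d$, such that the matrix $J=(J^1_n,\dots,J^N_n)$ satisfies $\E\,\Xi(J)\geqslant1-\theta$ for large $k$. Let $J^+=J^{T}(JJ^{T})^{-1}$. For $\varphi\in C_c^\infty(\R^d)$,
\[
\partial_i\varphi(y_n)\,\Xi(J)=\sum_{l\leqslant N}\mathfrak d_l\big(\varphi(y_n)\big)\,\Xi(J)J^+_{li}.
\]
By \eqref{e.ibp} and the moment bounds, the expectation of this is at most $c\|\varphi\|$ in absolute value, uniformly in $k$. So the measures $\E[\Xi(J);\,y_n\in\cdot\,]$ have densities bounded in $BV(\R^d)$, and hence in $L^{d/(d-1)}(\R^d)$. Since $F_k\to F$ in $L^d(O)$, H\"older's inequality shows that the upper limit in \eqref{e.goal} is at most $2\theta\sup_k\|F_k\|$. As $\theta$ is arbitrary, \eqref{e.goal} follows. \qed

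\end{document}
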